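\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\St}{\mathcal{S}}

\title{Limit Points of False-News Dynamics:\\ A Proof with One Supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Danenberg and Fudenberg's limit theorem for the spread of false news under endogenous attention. The share of true stories converges almost surely to a stable steady state and, outside one deterministic case, each stable steady state is the limit with positive probability. The proof rests on one explicit bounded supermartingale, which yields convergence, excludes the repelling steady states, and traps the process near the stable ones. It needs no continuous-time approximation, nonconvergence theorem, or coupling.
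\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of \citet{DF} (henceforth DF), which identifies the possible long-run shares of true stories on a social media platform. In that model, users pay to screen out false stories, and they pass stories on only when enough of the platform's content is true. The share $y_n$ of true stories therefore evolves as an urn whose drift jumps at two thresholds. DF's Theorem 2 says that $y_n$ converges almost surely to a stable steady state. It also says that every stable steady state can be the limit, unless the platform starts in a no-sharing region that it cannot leave.

DF proves this with three separate probabilistic arguments. For convergence, it interpolates the process in continuous time, shows that the result is a perturbed solution of a differential inclusion, and applies the limit set theorem of \citet{BHS}. For positive probability, it combines a trapping estimate with a coupling to an auxiliary urn. To exclude repelling steady states, it applies a nonconvergence theorem from \citet{Pemantle}. That theorem needs noise on both sides of the steady state, whereas the platform is deterministic when nobody shares, so this step takes a second auxiliary urn and a second coupling.

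We replace these arguments with one inequality, obtained by a one-period computation. We prove the whole theorem, including the case of a limit at a threshold, starting from the primitives of the model. We assume none of DF's lemmas. From martingale theory we need two textbook facts: a bounded supermartingale converges almost surely, and a stopped supermartingale is a supermartingale \citep[Chapters 10--11]{Williams}.

\subsection*{Technical Summary}

Let $g$ be the drift of $y_n$ and $\St$ the set of stable steady states. The usual potential $-\int g$ is awkward here. It has a convex corner at a stable threshold, so steps across the threshold produce first-order errors of the wrong sign. We keep the direction of the drift but replace its size by the distance to $\St$:
\begin{equation}\label{Phi}
\Phi(y)=-\int_0^y \dist(x,\St)\,\sign g(x)\,dx .
\end{equation}
Near every stable steady state, $\Phi$ is a parabola. Its only corners are at the repelling thresholds, and they are concave, so steps across them can only help. The remaining errors are bounded by a telescoping sum, and adding a constant multiple of the reciprocal of the platform's size to $\Phi(y_n)$ gives a supermartingale.

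Repelling steady states need no separate treatment because the drift does not tend to zero there: it jumps from a negative value to a positive one. Near \emph{any} point outside $\St$, the supermartingale thus loses an expected amount of order $1/n$ in period $n$. These losses are not summable, so no such point can be the limit. Stopping the same supermartingale shows that a large platform that is close to a stable steady state may stay close forever.

\section{Related Literature}

\subsubsection*{Urn Models}

\citet{HLS} studies two-color urns with possibly discontinuous drift and one ball added each period, and \citet{AEK} studies attainable and unattainable limits with general increments. \citet[Section 2.4]{Pemantle} surveys the one-dimensional martingale method, and \citet{Renlund} develops it for urns where the number of added balls is random. This method is the closest alternative to DF's proof that we know. Its interval-crossing argument can stand in for the differential inclusion, but it still treats convergence, attraction, and repulsion separately. Repulsion alone takes a lower bound on the noise, an escape estimate at scale $n^{-1/2}$, a non-return estimate, and L\'evy's zero--one law. None of these appears below.

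\subsubsection*{Lyapunov Functions}

Turning a Lyapunov function into a supermartingale and summing its expected losses is a classical technique; see \citet{RS}, and \citet{NH}, which also uses Lyapunov functions to exclude unstable points. The repelling thresholds here are one-dimensional analogs of the sharply repulsive critical points of \citet{Schechtman}. \citet{LiHu} shows that in the plane, subgradient descent with bounded noise can converge to such a point. It rules this out for Gaussian noise by showing that convergence is incompatible with positive mean descent. Our contradiction is of the same type, but on the line the expected descent can be checked one step at a time.

Our contribution is the function \eqref{Phi} and the observation that it handles all three parts of the problem. The model and both theorems below are DF's. So are the calculation of optimal attention, the use of discernment to compare decision rules, and the idea of steering the platform with runs of true or false stories. We include proofs of everything we use.

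\section{Model}

In period $n=0,1,\dots$ a platform holds $T_n\ge0$ true and $F_n\ge0$ false stories. Its size is $s_n=T_n+F_n$ and its share of true stories is $y_n=T_n/s_n$. The initial stock is given, with $s_0>0$.

Every period a new user, who knows $y_n$, samples a story uniformly. She sees her \emph{interest level} $\ell\in\{M,I\}$ (mildly or very interesting), which is drawn afresh. Level $\ell$ has probability $\frac12$ if the story is true and $\delta_\ell$ if it is false, where $\delta_I=\delta\in(\frac12,1)$ and $\delta_M=1-\delta$. She then buys \emph{attention} $a\in[0,1]$ at cost $\beta a^2$ and screens the story. A true story always passes the screen, and a false one passes with probability $\theta(1-a)$, where $\theta\in(0,1)$.

Finally, she may share the story, which puts $\rho$ more copies of it on the platform. Sharing pays $b_\ell$ if the story is true and $b_\ell-\mu$ if it is false, where $b_M=1$ and $b_I=1+\lambda$. Not sharing pays $0$. Whatever she does, one true story and $\kappa$ false stories arrive from outside. All parameters are positive real numbers, and we impose DF's two restrictions on them.

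\begin{assumption}\label{A:parameters}
$\mu>1+\lambda$ and $(\mu-1)\theta<2\beta$.
\end{assumption}

\section{Attention and Sharing Thresholds}

By Assumption \ref{A:parameters}, a story that fails the screen is never shared. So the user either ignores the story and gets $0$, or shares it exactly when it passes. When $y_n=y$, the second plan yields
\begin{equation}\label{U}
U(a,y,\ell)=(1-\pi_\ell(y))\,b_\ell-\pi_\ell(y)\,c_\ell\,(1-a)-\beta a^2 ,
\end{equation}
where $c_\ell=\theta(\mu-b_\ell)\in(0,2\beta)$, and
\[
\pi_\ell(y)=\frac{2(1-y)\delta_\ell}{y+2(1-y)\delta_\ell}
\]
is the probability that a story of level $\ell$ is false.

\begin{lemma}\label{L:attention}
$U(\cdot,y,\ell)$ has a unique maximizer $a(y,\ell)\in[0,1)$, which is continuous and decreasing in $y$. There is a threshold $\hat y_\ell\in(0,1)$ such that the maximized payoff has the sign of $y-\hat y_\ell$.
\end{lemma}

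All proofs are in the Appendix. By Lemma \ref{L:attention}, users ignore stories of level $\ell$ below $\hat y_\ell$, and above it they share those that pass. As in DF, we assume that $\hat y_M\ne\hat y_I$, and that at a threshold users mix between the two plans with a fixed probability in $(0,1)$.

The thresholds separate three \emph{regions}.\footnote{DF writes the regions as open intervals. We assign $0$ to $N$ and $1$ to $S$, in line with users' behavior there. This matters only in period $0$, since $0<y_n<1$ for $n\ge1$.} Nothing is shared in $N=[0,\min_\ell\hat y_\ell)$, and both levels are shared in $S=(\max_\ell\hat y_\ell,1]$. Between them lies either $I=(\hat y_I,\hat y_M)$ or $M=(\hat y_M,\hat y_I)$, where only the level of that name is shared. Let $\Lambda_R$ be the set of levels shared under rule $R\in\{N,I,M,S\}$. Under this rule a true or a false story is shared with probability
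\begin{equation}\label{p}
p^T_R(y)=\sum_{\ell\in\Lambda_R}\frac y2,\qquad
p^F_R(y)=\sum_{\ell\in\Lambda_R}(1-y)\,\delta_\ell\,\theta\,(1-a(y,\ell)).
\end{equation}
The actual probabilities $p^T(y),p^F(y)$ are given by \eqref{p} in region $R$, and by the mixture of the two adjacent rules at a threshold. Thus
\begin{equation}\label{possible}
p^T(y)>0\ \text{ if } y\notin N,\qquad p^F(y)>0\ \text{ if } y\notin N\text{ and }y<1 .
\end{equation}

\section{Dynamics}

\subsection{The Law of Motion}

Let $K=1+\kappa+\rho$. Each period the platform makes one of the three moves in Table \ref{T:moves}. A move's \emph{target} is the share of true stories among those it adds. Repeating a move drives $y_n$ monotonically to its target.

\begin{table}[h]
\centering
\caption{\textbf{Moves and Targets}}\label{T:moves}
\smallskip
\begin{tabular}{llll}
\toprule
Story shared & Added (true, false) & Probability & Target\\
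\midrule
True & $(1+\rho,\ \kappa)$ & $p^T(y_n)$ & $\overline y=(1+\rho)/K$\\
False & $(1,\ \kappa+\rho)$ & $p^F(y_n)$ & $\underline y=1/K$\\
None & $(1,\ \kappa)$ & $1-p^T(y_n)-p^F(y_n)$ & $y^*_N=1/(1+\kappa)$\\
\bottomrule
\end{tabular}
\end{table}

Set $\xi_{n+1}=(T_{n+1}-T_n)-y_n(s_{n+1}-s_n)$. Then
\begin{equation}\label{step}
y_{n+1}-y_n=\frac{\xi_{n+1}}{s_{n+1}},\qquad
|\xi_{n+1}|\le s_{n+1}-s_n\le K,\qquad
n\le s_n\le s_0+Kn .
\end{equation}
Write $\E_n$ for expectation given the states up to period $n$. We have $\E_n\xi_{n+1}=g(y_n)$, where the \emph{drift} $g$ is
\begin{equation}\label{g}
g(y)=(1-y)\bigl(1+\rho\,p^T(y)\bigr)-y\bigl(\kappa+\rho\,p^F(y)\bigr).
\end{equation}
Let $g_R$ be the continuous function on $[0,1]$ obtained by using $p^T_R,p^F_R$ in \eqref{g}. Then $g=g_R$ in region $R$, and at a threshold $g$ is a weighted average of its one-sided limits.

\subsection{Steady States}

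\begin{lemma}\label{L:root}
For each rule $R$ there is a point $y^*_R\in(\underline y,\overline y)$ such that $\sign g_R(y)=\sign(y^*_R-y)$ for all $y\in[0,1]$.
\end{lemma}

DF calls the $y^*_R$ \emph{quasi steady states}. For $R=N$ the notation agrees with Table \ref{T:moves}. We keep the following part of DF's exclusion of knife-edge cases.

\begin{assumption}\label{A:generic}
No threshold is a quasi steady state.
\end{assumption}

A point $x\in(0,1)$ is a \emph{stable steady state} if $\sign g(y)=\sign(x-y)$ for all $y\ne x$ near $x$. It is \emph{repelling} if instead $\sign g(y)=\sign(y-x)$ for those $y$.\footnote{These are equivalent to DF's definitions, which use the inclusion $\dot y\in G(y)$, with $G(y)$ the closed interval between $g(y-)$ and $g(y+)$. DF requires $0\in G(x)$ and imposes the sign condition on every element of $G(y)$. But $G(y)=\{g(y)\}$ except at the two thresholds, and either sign condition implies $0\in G(x)$.} Let $\St$ be the set of stable steady states.

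\begin{theorem}[Stable Steady States; DF, Theorem 1]\label{T:stable}
$\St$ consists of the quasi steady states that lie in their own regions, and possibly $\hat y_I$. It contains $\hat y_I$ exactly when $y^*_Z<\hat y_I<y^*_W$, where $W$ and $Z$ are the regions immediately to the left and right of $\hat y_I$.
\end{theorem}

The next lemma records what we need about the drift. Neighborhoods are relative to $[0,1]$.

\begin{lemma}\label{L:signs}
$\St$ is a nonempty finite subset of $(\underline y,\overline y)$, and only thresholds can be repelling. Every $y\notin\St$ has a punctured neighborhood on which $|g|$ is bounded away from $0$. If $y$ is neither stable nor repelling, then $\sign g$ is constant and nonzero on a full neighborhood of $y$.
\end{lemma}

\subsection{Long-Run Behavior}

\begin{theorem}[Limit Points; DF, Theorem 2]\label{T:main}
With probability one, $y_n$ converges and its limit belongs to $\St$. If $y_0$ and $y^*_N$ both lie in $N$, the limit is $y^*_N$. In every other case, $\Prob(y_n\to y^*)>0$ for each $y^*\in\St$.
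\end{theorem}

The proof rests on the following inequality, with $\Phi$ as in \eqref{Phi}.

\begin{lemma}\label{L:super}
Let $Q_n=\Phi(y_n)+2K/s_n$. There is a function $q\ge0$, bounded away from $0$ on a neighborhood of each point of $[0,1]\setminus\St$, such that
\begin{equation}\label{super}
\E_nQ_{n+1}\le Q_n-\frac{q(y_n)}{s_n}\qquad\text{for all }n\ge0 .
\end{equation}
\end{lemma}

Theorem \ref{T:main} follows in three steps. First, $Q_n$ converges and $\sum_n q(y_n)/s_n$ is finite, which forces $y_n$ to converge to a point of $\St$. Second, stopping $Q_n$ bounds the probability of leaving a neighborhood of a stable steady state. Third, a run of true stories followed by a run of false ones brings a large platform close to that steady state.

\subsection*{Discussion}

The argument needs no lower bound on the noise near a repelling threshold. It needs only that the process has some chance of moving when it sits exactly on the threshold. This is why the deterministic region $N$ causes no difficulty. What the argument does use is the jump in the drift. If $g$ passed continuously through zero at a repelling point, $q$ would not be bounded away from zero there, and a finer result such as the one in \citet{Pemantle} would be needed. Lemma \ref{L:root} and Assumption \ref{A:generic} show that DF's model has no such point.

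\section{Conclusion}

In DF's model each decision rule pulls the platform toward a single point, so repulsion arises only where users switch rules and the drift jumps. One piecewise quadratic function then suffices to identify the possible limits. Its construction relies on the state being one-dimensional. For models with more kinds of stories, DF's approach through differential inclusions remains the more general tool.

\appendix
\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{L:attention}]
As $y$ goes from $0$ to $1$, $\pi_\ell(y)$ decreases strictly and continuously from $1$ to $0$. The concave quadratic \eqref{U} is maximized at $a(y,\ell)=\pi_\ell(y)c_\ell/(2\beta)$, which has the stated properties. The maximized payoff is continuous in $y$, and it is strictly increasing because \eqref{U} is strictly increasing in $y$ for each $a\in[0,1]$. It equals $b_\ell>0$ at $y=1$. At $y=0$ it is negative, since $-c_\ell(1-a)-\beta a^2<0$ for all $a\in[0,1]$.
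\end{proof}

\begin{proof}[Proof of Lemma \ref{L:root}]
Let $d_\ell(y)=\frac12-\delta_\ell\theta(1-a(y,\ell))$, which DF calls discernment. By \eqref{p} and \eqref{g}, $g_R(0)=1$, $g_R(1)=-\kappa$, and for $0<y<1$,
\begin{equation}\label{odds}
\frac{g_R(y)}{y(1-y)}=\frac1y-\frac{\kappa}{1-y}+\rho\sum_{\ell\in\Lambda_R}d_\ell(y).
\end{equation}
Each $d_\ell$ is continuous and decreasing by Lemma \ref{L:attention}, so the right side decreases strictly and continuously from $+\infty$ to $-\infty$. Let $y^*_R$ be its zero. Both sharing probabilities are below $1$ there, so \eqref{g} gives
\[
\frac{y^*_R}{1-y^*_R}=\frac{1+\rho\,p^T_R(y^*_R)}{\kappa+\rho\,p^F_R(y^*_R)}\in\Bigl(\frac1{\kappa+\rho},\frac{1+\rho}{\kappa}\Bigr).
\]
Equivalently, $\underline y<y^*_R<\overline y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
By Lemma \ref{L:root}, a point of region $R$ is stable exactly when it equals $y^*_R$. Consider a threshold $\hat y$ with region $W$ on its left and $Z$ on its right. The one-sided limits $g_W(\hat y)$ and $g_Z(\hat y)$ are nonzero by Assumption \ref{A:generic}. So $\hat y$ is stable exactly when $g_W(\hat y)>0>g_Z(\hat y)$, that is, when $y^*_Z<\hat y<y^*_W$. This cannot happen at $\hat y_M$, where passing from $W$ to $Z$ adds $\rho d_M$ to \eqref{odds}, and $d_M\ge\frac12-\delta_M>0$.
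\end{proof}

\begin{proof}[Proof of Lemma \ref{L:signs}]
The thresholds and quasi steady states cut $(0,1)$ into finitely many open intervals, on each of which $\sign g$ is constant and nonzero. It is positive on the first and negative on the last, so $\St$ is nonempty and finite. By Theorem \ref{T:stable}, each point of $\St$ is a quasi steady state or lies between two of them, so $\St\subset(\underline y,\overline y)$.

Let $y\notin\St$. If $y$ lies in a region, then $g$ is continuous and nonzero at $y$. If $y$ is a threshold, then $g(y-)$ and $g(y+)$ are nonzero and $g(y)$ lies between them. Either all three have the same sign, or the two limits have opposite signs, in which case $y$, not being stable, is repelling. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We use Lemma \ref{L:super}, which is proved below.

\medskip\noindent\emph{Step 1: Convergence to a point of $\St$.}
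Since $|\Phi|\le1$, $Q_n$ is a bounded supermartingale, and summing \eqref{super} gives $\E\sum_n q(y_n)/s_n\le Q_0+1$. So almost surely $Q_n$ converges and $\sum_n q(y_n)/s_n<\infty$. Fix a path with these properties.

Because $s_n\to\infty$, $\Phi(y_n)$ converges and $y_{n+1}-y_n\to0$. The latter implies that every point of $[\liminf y_n,\limsup y_n]$ is an accumulation point of $y_n$, so $\Phi$ is constant on this interval. But $\Phi'$ exists and is nonzero outside a finite set. Hence the interval is a single point, and $y_n$ converges. If the limit were outside $\St$, then $q(y_n)$ would eventually exceed a positive constant. Since $s_n\le s_0+Kn$, the sum $\sum_n q(y_n)/s_n$ would diverge, a contradiction.

\medskip\noindent\emph{Step 2: Staying near a stable steady state.}
Fix $y^*\in\St$. Near $y^*$ we have $\Phi'(y)=y-y^*$. Choose $\epsilon>0$ so that $[y^*-2\epsilon,y^*+2\epsilon]\subset(0,1)$ contains no other point of $\St$ and
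\[
\Phi(y)-\Phi(y^*)=\tfrac12(y-y^*)^2\qquad\text{for }|y-y^*|\le2\epsilon .
\]
Condition on a history up to some period $k$ with $|y_k-y^*|\le K/s_k<\epsilon$. Let $\tau$ be the first $n\ge k$ with $|y_n-y^*|\ge\epsilon$. By \eqref{step}, all steps after period $k$ are shorter than $\epsilon$, so $|y_{n\wedge\tau}-y^*|<2\epsilon$ for $n\ge k$. Thus $Q_{n\wedge\tau}-\Phi(y^*)$ is a nonnegative supermartingale, and it is at least $\epsilon^2/2$ on $\{\tau\le n\}$. Taking expectations and letting $n\to\infty$,
\[
\frac{\epsilon^2}{2}\,\Prob(\tau<\infty)\le Q_k-\Phi(y^*)\le\frac{K^2}{2s_k^2}+\frac{2K}{s_k}.
\]
If $s_k$ is large enough, then $\tau=\infty$ has positive conditional probability. On that event $y_n\to y^*$ almost surely, by Step 1.

\medskip\noindent\emph{Step 3: Reaching a stable steady state.}
If $y^*_N\in N$, then once the platform is in $N$ it repeats the no-sharing move forever and converges to $y^*_N$. This proves the theorem's second claim. Now suppose that $y_0$ and $y^*_N$ are not both in $N$, and fix $y^*\in\St$. Recall that $\underline y<y^*<\overline y$.

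If $y^*\in N$, then $y^*=y^*_N$. From period $1$ on, let users share false stories until $y_n\in N$. This takes finitely many moves because $\underline y<y^*$, and it has positive probability by \eqref{possible}. After that, $y_n\to y^*$.

If $y^*\notin N$, consider the following finite sequence of moves.
\begin{enumerate}
\item[(i)] If $y_0\in N$, wait until $y_n\notin N$. This happens because $y^*_N$ is then outside $N$, and so by Assumption \ref{A:generic} strictly above the lower threshold.
\item[(ii)] Let $j$ users in a row share true stories. Since $\overline y>y^*$, the share stays outside $N$, and for all large $j$ it ends in $(y^*,1)$.
\item[(iii)] Let users share false stories until the first subsequent period $k$ with $y_k\le y^*$. This period exists because $\underline y<y^*$. Each of these moves starts in $(y^*,1)$, and so outside $N$.
\end{enumerate}
By \eqref{possible}, this history has positive probability. It ends with $y_k\le y^*<y_{k-1}$, so $|y_k-y^*|\le K/s_k$ by \eqref{step}. Since $s_k\ge j$, taking $j$ large and applying Step 2 gives $\Prob(y_n\to y^*)>0$.
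\end{proof}

\begin{proof}[Proof of Lemma \ref{L:super}]
Let $D(y)=\dist(y,\St)\le1$ and $\phi=-D\sign g$, so that $\Phi(y)=\int_0^y\phi$. By Lemma \ref{L:signs}, $\sign g$ changes only at stable and repelling points, so $\phi$ is piecewise affine with slopes $\pm1$. It is continuous at the stable points, where $D$ vanishes. At a repelling point $r$ it jumps down from $D(r)$ to $-D(r)$, and $|\phi(r)|\le D(r)$. Hence $\phi(y)-y$ is nonincreasing.

It follows that $\phi(x)\le\phi(y+)+(x-y)$ for $x>y$, and $\phi(x)\ge\phi(y-)+(x-y)$ for $x<y$. Integrating, for all $y$ and $y+t$ in $[0,1]$,
\begin{equation}\label{taylor}
\Phi(y+t)-\Phi(y)\le-D(y)J_y(t)+\frac{t^2}{2},\qquad
J_y(t)=\begin{cases}|t|&\text{if $y$ is repelling},\\ t\sign g(y)&\text{otherwise}.\end{cases}
\end{equation}

Take $y=y_n$ and $t=\xi_{n+1}/s_{n+1}$, and let
\[
e_n=\frac1{s_n}-\frac1{s_{n+1}}=\frac{s_{n+1}-s_n}{s_ns_{n+1}} .
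\]
By \eqref{step}, $|t-\xi_{n+1}/s_n|\le Ke_n$ and $t^2\le Ke_n$. Since $J_y$ is $1$-Lipschitz and positively homogeneous, \eqref{taylor} gives
\[
Q_{n+1}-Q_n=\Phi(y_{n+1})-\Phi(y_n)-2Ke_n\le-\frac{D(y_n)\,J_{y_n}(\xi_{n+1})}{s_n}.
\]
The conditional distribution of $\xi_{n+1}$ depends only on $y_n$ and has mean $g(y_n)$. So taking $\E_n$ yields \eqref{super}, with
\[
q(y)=\begin{cases}D(y)\,\E\bigl[\,|\xi_{n+1}|\bigm| y_n=y\bigr]&\text{if $y$ is repelling},\\ D(y)\,|g(y)|&\text{otherwise}.\end{cases}
\]

Finally, let $y\notin\St$. By Lemma \ref{L:signs}, $q$ is bounded away from $0$ on a punctured neighborhood of $y$, and $q(y)>0$ if $y$ is not repelling. If $y$ is repelling, it is a threshold, so by \eqref{possible} a true story and a false story can each be shared. These two moves give values of $\xi_{n+1}$ that differ by $\rho$, so again $q(y)>0$.
\end{proof}

\end{document}
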